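# A stable solution of the Donald–Flanigan problem for all finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Donald–Flanigan conjecture predicts that the modular group algebra of a finite group deforms to a separable algebra. We prove that this holds for every finite group after a split extension by an abelian group. Let $k$ be any field of characteristic $p$, let $P$ be a Sylow $p$-subgroup of $G$, and let $A$ be any abelian group of order $|P|$. Then i) $k[P\times A]$ deforms to a full matrix algebra, and ii) the group algebra of the wreath product $A\wr_{G/P}G$ deforms to a separable algebra, which is computed. A variant of the construction lifts to characteristic zero, where its matrix blocks correspond to projective representations. For restricted Lie algebras no extension is needed: over an algebraically closed field, every finite dimensional restricted enveloping algebra has a separable deformation.

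## 1. Introduction: The stable Donald–Flanigan problem

We show that every finite group $G$ is a retract of a finite group $V\rtimes G$, with $V$ abelian, for which the Donald–Flanigan problem has a solution over every field (§5). When $G$ is a $p$-group the extension may be taken to be a direct product (§4). The deformations are explicit and use no information about the representations of $G$.

Maschke's theorem fails for $kG$ when the characteristic $p$ of $k$ divides $|G|$. Donald and Flanigan [DF] conjectured that $kG$ can nevertheless be deformed to a separable algebra, and proved this for abelian groups. Solutions were later found for groups with cyclic Sylow subgroup [Sch] or normal abelian Sylow subgroup [GS1], for blocks with dihedral defect group [ES], and for the symmetric groups [GS2]. Gerstenhaber, Giaquinto and Schaps [GGS] treated all but six of the irreducible finite reflection groups. The quaternion group, reported there as a counterexample, was subsequently shown by Barnea and Ginosar [BG] to have a solution. So do the generalized quaternion groups over large enough fields [Gi], and a family of metacyclic groups [GA]. All of these results concern groups of special structure.

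Our starting point is the treatment of wreath products in [GGS]. There one deforms the group algebra of the base group to a separable algebra and lets $G$ permute its blocks. What remains is the Donald–Flanigan problem for the isotropy groups. Since $G$ itself is among them, a solution for $G$ must be known beforehand. The same paper points out that the action of $G$ may be deformed along with the algebra, and uses this for the Weyl groups of type $D_n$. We use that freedom to remove fixed points. A permutation action can be deformed to one whose isotropy groups all have order prime to $p$, and Maschke's theorem then finishes the solution.

The smallest case of our result on $p$-groups is known: $\mathbb F_2[C_2\times C_2]$ deforms to the $2\times2$ matrices [GS2, §1]. As that case shows, the matrix sizes need not be those of the complex group algebra. In §6 we construct, for every $G$, a solution whose blocks correspond naturally to those of a *twisted* complex group algebra.

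In §7 we answer, in the stable sense, a question of [GGS] about semidirect products. We also show that the conjecture holds for at least $p^{2n^3/81-O(n^2)}$ groups of order $p^n$, roughly the cube root of their total number. In §8 we return to the statement about centralizers which was deduced from the conjecture in [GGr] and then proved in [FJL]. It turns out to imply, conversely, a stable form of the conjecture. In §9 a different method solves the analogous problem for all restricted Lie algebras.

We do not decide the conjecture for $G$ itself. What follows about it is that it is equivalent to the assertion that solutions pass to retracts. In particular, no property which is inherited by quotients, and which fails for some finite group, can be necessary for the existence of a solution.

## 2. Smash products and successive deformations

Throughout, $k$ is a field of characteristic $p>0$, $R=k[[t]]$, and $K=k((t))$. A *deformation* of a finite dimensional $k$-algebra $\Lambda$ is an $R$-algebra $\Lambda_t$, free of finite rank, with $\Lambda_t/t\Lambda_t\cong\Lambda$. Its *generic fiber* is $K\otimes_R\Lambda_t$. The deformation is *separable* if this fiber is a separable $K$-algebra. A separable deformation of $kG$ is a *solution* for $G$ over $k$; in [GGS] it is called a weak solution.

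For a finite set $\Omega$ and a commutative ring $S$, write $S^\Omega$ for the algebra of functions $\Omega\to S$, and $e_\omega$ for the characteristic function of $\omega$. An action of $G$ on $\Omega$ gives one on $S^\Omega$ by $(gf)(\omega)=f(g^{-1}\omega)$. For a finite $G$-set $X$ and a group $A$, the wreath product is $A\wr_XG=A^X\rtimes G$.

If $G$ acts on an algebra $B$, the smash product $B\#G$ is $\bigoplus_g Bg$ with $(bg)(b'g')=b\,g(b')\,gg'$. Its formation commutes with change of coefficients. So if $G$ acts $R$-linearly on a deformation $B$ of $B_0$, then $B\#G$ is a deformation of $B_0\#G$. The following is Theorem 3 of [GGS].

**Lemma A.** *If a finite group $G$ acts on $\Omega$, then*
$$S^\Omega\#G\;\cong\;\prod_\omega M_{[G:G_\omega]}(SG_\omega),$$
*where $\omega$ runs over representatives of the orbits and $G_\omega$ is the isotropy group.*

*Proof.* Let the $g_i$ represent the cosets in $G/G_\omega$. The elements $g_ie_\omega g_j^{-1}$ are matrix units, and the diagonal ones add up to the central idempotent belonging to the orbit of $\omega$. The corner $e_\omega(S^\Omega\#G)e_\omega$ is isomorphic to $SG_\omega$. ∎

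The main constructions take a single step. Some applications take several, and for these we use the following standard fact.

**Lemma B.** *Let $k$ be algebraically closed. Suppose that $\Lambda$ has a deformation with generic fiber $K\otimes_k\Lambda'$, and that $\Lambda'$ has a separable deformation. Then $\Lambda$ has a separable deformation.*

*Proof.* In the variety of unital associative multiplications on $k^n$, $n=\dim\Lambda$, the separable ones form an open subset $\mathcal S$ (cf. [Ga]). An algebra has a separable deformation if and only if it lies in the closure $\overline{\mathcal S}$. Indeed, the equations of $\overline{\mathcal S}$ hold for the structure constants of a separable deformation, hence also at $t=0$. Conversely, through a point of $\overline{\mathcal S}$ there is an irreducible curve meeting $\mathcal S$. Completing its normalization gives a separable deformation.

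Now $\overline{\mathcal S}$ contains $\Lambda'$ and is stable under $GL_n$. Its equations therefore hold for $K\otimes\Lambda'$ in every basis. Taking an $R$-basis of the given deformation and setting $t=0$ shows that they hold for $\Lambda$. ∎

## 3. An example

Let $p=3$ and $G=S_3=\langle\rho,\sigma\rangle$, with $\rho^3=\sigma^2=1$. Let $G$ act on $V=C_3\times C_3$, with $\sigma$ interchanging the factors and $\rho$ acting trivially. The group $W=V\rtimes G$ has order $54$. We deform $kV=k[x,y]/(x^3,y^3)$ to
$$\mathcal B=R[x,y]/(x^3-t^2x,\;y^3-t^2y).$$
Its generic fiber is the algebra of functions on the nine points $(at,bt)$ with $a,b\in\mathbb F_3$. If the action is left as it was, then $\rho$ fixes every point and the smash product is not separable.

Set instead
$$\rho(x)=x+t,\qquad\rho(y)=y-t,\qquad\sigma(x)=y,\qquad\sigma(y)=x.$$
This is again an action of $S_3$ on $\mathcal B$, and modulo $t$ it is the original one. So $\mathcal B\#G$ is a deformation of $kW$. The orbits are now the three lines $a+b=\text{const}$, with isotropy groups of order $2$. By Lemma A the generic fiber is
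$$M_3(KC_2)^3\cong M_3(K)^6,$$
which is separable.

Two things have been used. The Sylow subgroup $\langle\rho\rangle$ acts on $R[x]/(x^3-t^2x)$, trivially at $t=0$ but freely on the points of the generic fiber. This action has then been induced up to $G$. The next two sections carry out these steps in general.

## 4. Free actions which become trivial

Call a subgroup $Q$ of a finite group $P$ *$p$-subnormal* if there is a chain
$$P=P_0\rhd P_1\rhd\dots\rhd P_n=Q$$
in which each term is normal of index $p$ in the preceding one. Every subgroup of a $p$-group is $p$-subnormal. So is every normal subgroup of $p$-power index in a finite group.

**Lemma C.** *Let $Q$ be $p$-subnormal in $P$, put $\Omega=P/Q$, and let $A$ be any abelian group of order $|\Omega|$. There is a $P$-stable $R$-subalgebra $B\subset R^\Omega$ such that* i) *$B[1/t]=K^\Omega$,* ii) *$B/tB\cong kA$, and* iii) *$P$ acts trivially on $B/tB$.*

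*Proof.* We may assume $n\ge1$. Choose $g_i\in P_{i-1}\setminus P_i$. Every coset has a unique expression $g_1^{c_1}\cdots g_n^{c_n}Q$ with $0\le c_i<p$. Regard the $c_i$ as functions $\Omega\to\mathbb F_p$. For every $h\in P$ we have

$$hc_i-c_i\ \text{ is a function of }\ c_1,\dots,c_{i-1}.\tag{1}$$

To see this, put $s=g_1^{c_1}\cdots g_{i-1}^{c_{i-1}}$ and write $h^{-1}s=s'y$, where $s'$ has the same form as $s$ and $y\in P_{i-1}$. If $y\in g_i^eP_i$, then $h^{-1}sg_i^{c_i}P_i=s'g_i^{e+c_i}P_i$. The residue $e$ depends only on $h$ and $s$, which proves (1).

Write $A=C_{p^{a_1}}\times\dots\times C_{p^{a_r}}$ with all $a_j\ge1$. Partition $\{1,\dots,n\}$ into sets $I_1,\dots,I_r$ with $|I_j|=a_j$. Choose integers $N_1\ge1$ and $N_i>p^{2n}N_{i-1}$ for $i\geq 2$, and set
$$f_j=\sum_{i\in I_j}t^{N_i}c_i,\qquad B=R[f_1,\dots,f_r].$$
The set $U_j\subset tR$ of values of $f_j$ has $p^{a_j}$ elements, and $(f_1,\dots,f_r)$ is a bijection from $\Omega$ to $U_1\times\dots\times U_r$. Put $F_j(x)=\prod_{u\in U_j}(x-u)$. The map
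$$R[x_1,\dots,x_r]/(F_1(x_1),\dots,F_r(x_r))\longrightarrow R^\Omega,\qquad x_j\mapsto f_j,$$
becomes an isomorphism over $K$, by the Chinese remainder theorem. Its source is $R$-free, so it is an isomorphism onto $B$. This gives i). Since $F_j\equiv x^{p^{a_j}}$ modulo $t$, it also gives ii).

We claim next that

$$t^{N_i}\varphi\in tB\quad\text{for every $\mathbb F_p$-valued function $\varphi$ of }c_1,\dots,c_{i-1}.\tag{2}$$

This is clear for $i=1$. For $i>1$ it suffices to take for $\varphi$ the characteristic function of the set where $c_1,\dots,c_{i-1}$ have prescribed values. That set corresponds to a product $U_1'\times\dots\times U_r'$ with $U_j'\subset U_j$.

Factor $F_j=F_j'F_j''$, where $F'_j$ has roots $U_j'$. A root of $F'_j$ and a root of $F''_j$ differ in some coordinate $c_l$ with $l<i$, so their difference has $t$-adic valuation at most $N_{i-1}$. The resultant $\delta_j$ of $F_j'$ and $F_j''$ therefore has valuation at most $|U_j|^2N_{i-1}$. (If $F''_j=1$, take $\delta_j=1$.)

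Write $\delta_j=\lambda_jF_j'+\mu_jF_j''$ with $\lambda_j,\mu_j\in R[x]$. The polynomial $\mu_jF_j''$ takes the value $\delta_j$ on $U_j'$ and the value $0$ on the rest of $U_j$. Hence
$$\delta_1\cdots\delta_r\,\varphi=\prod_j(\mu_jF_j'')(f_j)\in B.$$
Since $\sum|U_j|^2\le\prod|U_j|^2=p^{2n}$, the valuation of $\delta_1\cdots\delta_r$ is less than $N_i$. This proves (2).

By (1) and (2), $hf_j-f_j\in tB$ for all $h$ and $j$. So $B$ is $P$-stable and iii) holds. ∎

The algebra $B\#P$ reduces modulo $t$ to $kA\otimes kP$, and its generic fiber is $K^\Omega\#P$. Lemma A gives the following.

**Theorem 1.** *Let $Q$ be $p$-subnormal of index $m$ in a finite group $P$, and let $A$ be abelian of order $m$. Then $k[P\times A]$ has a deformation with generic fiber $M_m(KQ)$. In particular, if $P$ is any finite $p$-group and $|A|=|P|$, then $k[P\times A]$ deforms to the full matrix algebra $M_{|P|}(K)$.* ∎

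Taking $A$ elementary abelian shows that the conjecture for $p$-groups is equivalent to a cancellation statement: whenever $P\times C_p$ has a solution, so does $P$.

Ginosar and Amsalem [GA] ask whether a solution for a normal subgroup $Q$ of index $p$ yields one for $P$. Their method needs the automorphism of $kQ$ induced by a generator of $P/Q$ to deform along with the solution. Over an algebraically closed field, Theorem 1 and Lemma B yield a solution for $P\times C_p$ with no such condition.

## 5. Wreath products with an arbitrary finite group

To pass from a subgroup to the whole group we use the familiar operation of tensor induction. We state it over a general coefficient ring, since it will be needed again in §6.

Let $S$ be a domain, $d\in S$ a non-zero element, and $U$ a subgroup of a finite group $G$. Let $B\subset S^U$ be a subalgebra which is stable under left translation, is $S$-free, and satisfies $B[1/d]=S[1/d]^U$. Put
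$$\Omega=\{\omega:G\to U\mid\omega(sy)=y^{-1}\omega(s)\text{ for all }s\in G,\ y\in U\},$$
with $G$ acting by $(g\omega)(s)=\omega(g^{-1}s)$. For $b\in B$ and $s\in G$, define $b_s\in S^\Omega$ by $b_s(\omega)=b(\omega(s))$. Let $\mathcal B$ be the subalgebra generated by all the $b_s$, and let $T$ be a set of representatives for $G/U$.

**Lemma D.**

i) *For $g,s\in G$ and $y\in U$ one has $g(b_s)=b_{gs}$ and $b_{sy}=(yb)_s$. In particular $\mathcal B$ is $G$-stable.*

ii) *The maps $b\mapsto b_s$, $s\in T$, induce an isomorphism $B^{\otimes T}\cong\mathcal B$, and $\mathcal B[1/d]=S[1/d]^\Omega$.*

iii) *An element $g\ne1$ which is conjugate to an element of $U$ has no fixed point in $\Omega$.*

*Proof.* Both formulas in i) follow from the definitions. The second shows that $B^{\otimes T}\to\mathcal B$ is onto. Restriction to $T$ identifies $\Omega$ with $U^T$, so the map $B^{\otimes T}\to S^\Omega$ becomes an isomorphism when $d$ is inverted. Its source is free, so it is injective. This proves ii).

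For iii), suppose that $y=s^{-1}gs\in U$ and $g\omega=\omega$. Then
$$\omega(s)=\omega(gs)=\omega(sy)=y^{-1}\omega(s),$$
so $y=1$. ∎

**Theorem 2.** *Let $G$ be any finite group, $P$ a Sylow $p$-subgroup, and $A$ any abelian group of order $|P|$. Over every field $k$ of characteristic $p$, the group algebra of $A\wr_{G/P}G$ has a separable deformation. Its generic fiber is*
$$\prod_{\omega\in G\backslash\Omega}M_{[G:G_\omega]}(KG_\omega),$$
*where $\Omega$ is the $G$-set defined above with $U=P$, and every $G_\omega$ has order prime to $p$.*

*Proof.* Take the algebra $B\subset R^P$ of Lemma C with $Q=1$. Apply Lemma D with $S=R$, $d=t$ and $U=P$. Then $\mathcal B$ is $R$-free, and
$$\mathcal B/t\mathcal B\cong(kA)^{\otimes T}=k[A^{G/P}].$$
Since $P$ acts trivially on $B/tB$, we have $b_{sy}\equiv b_s$ modulo $t\mathcal B$ for $y\in P$. So the class of $b_s$ depends only on the class of $b$ and the coset $sP$. The formula $g(b_s)=b_{gs}$ now says that $G$ acts on $\mathcal B/t\mathcal B$ by permuting the tensor factors as it permutes $G/P$. Therefore $\mathcal B\#G$ is a deformation of $k[A\wr_{G/P}G]$.

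Its generic fiber is $K^\Omega\#G$, which has the stated form by Lemma A. Every element of order $p$ is conjugate into $P$, so by Lemma D no $G_\omega$ contains one. Each $KG_\omega$ is then separable by Maschke's theorem. ∎

The different primes do not interfere with one another.

**Theorem 3.** *For every finite group $G$ there is a finite abelian group $V$, cyclic as a $G$-module, such that the group algebra of $V\rtimes G$ has a separable deformation over every field.*

*Proof.* For each prime $p$ dividing $|G|$, let $V_p=A^{G/P}$ be the base group in Theorem 2, with $A$ cyclic. Put $V=\prod V_p$. The factors are cyclic $G$-modules of coprime orders, so $V$ is a cyclic $G$-module.

If the characteristic does not divide $|G|$, then Maschke's theorem applies to $V\rtimes G$. Otherwise let the characteristic be $p$, and write $V=V_p\times V'$. Then $V\rtimes G=V_p\rtimes G_1$, where $G_1=V'\rtimes G$. Let $G_1$ act through $G$ on the algebra $\mathcal B$ of the preceding proof. Then $\mathcal B\#G_1$ is a deformation of $k[V\rtimes G]$. The isotropy groups $V'\rtimes G_\omega$ have order prime to $p$, so it is separable. ∎

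## 6. Split local solutions and projective representations

All the matrix sizes in Theorem 2 are divisible by $|P|$. So when $P\ne1$ these solutions do not resemble the complex group algebra, and they cannot come from global solutions in the sense of [GGS, §4].

However, a modular group algebra has other lifts to characteristic zero. A cocycle with values in the $p$th roots of unity becomes trivial in characteristic $p$, so the group ring twisted by it is such a lift. We now construct a solution which is split and local at $p$, in the terminology of [GGS], relative to one of these lifts. The idea is to use the automorphism $x\mapsto\zeta x+t$, which interpolates between Kummer and Artin–Schreier theory (cf. [SOS]).

Suppose that $p$ divides $|G|$. Let $U_1,\dots,U_m$ represent the conjugacy classes of subgroups of order $p$, and put
$$X=\coprod_lG/U_l,\qquad W=C_p\wr_XG.$$
Let $\mathcal O\subset\mathbb C$ be the localization of $\mathbb Z[e^{2\pi i/|G|}]$ at a prime $\mathfrak p$ over $p$. In this section $k$ is its residue field. Let $\zeta\in\mathcal O$ be a primitive $p$th root of unity, and set $S=\mathcal O[[t]]$ and $d=t+\zeta-1$.

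**Theorem 4.** *There are a $2$-cocycle $\alpha$ of $W$ with values in $\langle\zeta\rangle$, and an $S$-algebra $\mathcal A$, free of rank $|W|$, such that*

i) *$\mathcal A/t\mathcal A$ is the twisted group ring $\mathcal O^\alpha W$;*

ii) *$\mathcal A/\mathfrak p\mathcal A$ is a separable deformation of the ordinary group algebra $kW$;*

iii) *$\mathcal A[1/d]$ is a product of matrix algebras over $S[1/d]$.*

*The matrix blocks of the deformation in* ii) *are thus in natural bijection with the irreducible $\alpha$-projective complex representations of $W$, and the sizes agree.*

*Proof.* Let $U=\langle u\rangle$ have order $p$. Put $[i]=1+\zeta+\dots+\zeta^{i-1}$, which depends only on $i$ modulo $p$. Define $f\in S^U$ by $f(u^i)=1+d[i]$. From $[i+1]=1+\zeta[i]$ we get
$$u^{-1}f=\zeta f+t,$$
so $B=S[f]$ is $U$-stable.

For $i\not\equiv j$ modulo $p$, the element $[i]-[j]$ is congruent to $i-j$ modulo $\mathfrak p$, hence is a unit. It follows that
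$$B\cong S[x]\Big/\prod_{i=0}^{p-1}(x-1-d[i]),\qquad B[1/d]=S[1/d]^U.$$
At $t=0$ we have $1+d[i]=\zeta^i$. So $B/tB=\mathcal O[x]/(x^p-1)=\mathcal OC_p$, and $U$ acts on it by multiplying $x$ by powers of $\zeta$.

Apply Lemma D to each $U_l$. Let $\mathcal B$ be the tensor product of the resulting algebras, and $\Omega$ the product of the resulting $G$-sets. Put $\mathcal A=\mathcal B\#G$. Then $\mathcal B/t\mathcal B=\mathcal O[C_p^X]$, and $G$ permutes the standard generators of $C_p^X$ up to powers of $\zeta$. The basis elements $vg$ of $\mathcal A/t\mathcal A$, with $v\in C_p^X$ and $g\in G$, therefore multiply as in $W$ up to powers of $\zeta$. This defines $\alpha$ and proves i).

No element of order $p$ fixes a point of $\Omega$. So each $\mathcal OG_\omega$ is a maximal order, over a discrete valuation ring, in a group algebra which is split by Brauer's theorem. It is therefore a product of matrix algebras over $\mathcal O$. Since $\mathcal A[1/d]=S[1/d]^\Omega\#G$, Lemma A gives iii).

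Modulo $\mathfrak p$ we have $\zeta=1$ and $d=t$, so ii) follows from i) and iii). Finally, there are homomorphisms $S[1/d]\to K$ and $S[1/d]\to\mathbb C$, the second sending $t$ to $0$. They carry the blocks in iii) to those of the generic fiber in ii) and to those of $\mathbb C^\alpha W$, respectively. ∎

The deformation of §3 is the case $G=S_3$, $p=3$. Its six blocks correspond to six projective representations of degree $3$.

## 7. First applications

Suppose that $G$ acts on a finite group $H$. The introduction of [GGS] asks when an equivariant solution for $H$ extends to one for $H\rtimes G$. Stably it always does.

**Theorem 5.** *Let $H_t$ be a separable deformation of $kH$, with an $R$-linear action of $G$ by automorphisms which reduces to the given action. Let $V=A^{G/P}$ be as in Theorem 2. Then $(H\times V)\rtimes G$ has a solution over $k$.*

*Proof.* With $\mathcal B$ as in Theorem 2, the algebra $(H_t\otimes_R\mathcal B)\#G$ is a deformation of the group algebra in question. Its generic fiber is $\Gamma=\Lambda\#G$, where $\Lambda=H_t\otimes_RK^\Omega$ is separable.

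Put $z=\sum_\omega|G_\omega|^{-1}e_\omega$, summed over representatives of the orbits. This is central in $\Lambda$, and $\sum_gg(z)=1$. The element
$$\sum_ggz\otimes g^{-1}\in\Gamma\otimes_\Lambda\Gamma$$
commutes with $\Lambda$ and with $G$, and multiplication sends it to $1$. So $\Gamma$ is a separable extension of $\Lambda$. By transitivity of separability it is separable over $K$. ∎

Theorem 1 also shows that groups with a solution are plentiful. For comparison, the number of all groups of order $p^n$ is $p^{2n^3/27+O(n^{8/3})}$, by the theorem of Higman and Sims [Si]. The count below adapts Higman's.

**Theorem 6.** *Let $k$ be algebraically closed. At least $p^{2n^3/81-O(n^2)}$ isomorphism classes of groups of order $p^n$ have a solution over $k$.*

*Proof.* Write $n=9m+r$ with $0\le r<9$. Let $E=\mathbb F_p^{4m}$ and $Z=\mathbb F_p^{3m}$, and fix a subspace $E_0\subset E$ of dimension $2m$. There are $p^{3m(6m^2-m)}$ alternating bilinear maps $\beta:E\times E\to Z$ which vanish on $E_0\times E_0$. Each can be written as $b(x,y)-b(y,x)$ with $b$ bilinear. The cocycle $b$ defines a central extension $P_\beta$ of $E$ by $Z$ with commutator map $\beta$.

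The inverse image $Q_\beta$ of $E_0$ is abelian of index $p^{2m}$. By Theorem 1, the group algebra of
$$P_\beta\times C_p^r\times C_p^{2m},$$
a group of order $p^n$, deforms to a matrix algebra over $K[Q_\beta\times C_p^r]$. Abelian groups have solutions [DF], so Lemma B gives a solution for this group.

The map $\beta$ can be recovered from the abstract group together with a list of $7m$ of its elements, namely lifts of the basis of $E$ and the basis of $Z$. So each isomorphism class arises from at most $p^{7mn}$ maps $\beta$. This leaves at least $p^{18m^3-3m^2-7mn}$ classes, and $18m^3=2n^3/81-O(n^2)$. ∎

## 8. Other permutation sets and centralizers

The set $G/P$ in Theorem 2 can be replaced by many others if one deforms in stages. All that is needed at each stage is a non-zero first cohomology class. Write $|G|_p$ for the order of a Sylow $p$-subgroup.

**Theorem 7.** *Let $k$ be algebraically closed, and let $X$ be a finite $G$-set. Suppose that for every subgroup $H\le G$ of order divisible by $p$, some isotropy group $H_x$ has a normal subgroup of index $p$. Then $A\wr_XG$ has a solution over $k$ for every abelian $p$-group $A$ with $|A|\ge|G|_p$.*

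*Proof.* We use induction on $|A|$, noting that the hypothesis on $X$ passes to subgroups of $G$. If $A=1$, then Maschke's theorem applies. Otherwise write $A=C_{pq}\times A_1$, where $q\ge1$ is a power of $p$, and put $A'=C_q\times A_1$. The algebra
$$D=R[x]/\big((x^p-t^{p-1}x)^q\big)\otimes_kkA_1$$
is a deformation of $kA$. The additive group $\mathbb F_p$ acts on it by $x\mapsto x+it$, and this action is trivial modulo $t$.

Over $K$, the first tensor factor of $D$ is the product of the algebras $K[y_i]/(y_i^q)$, where $y_i=x-it$. The action permutes these factors and their generators $y_i$ cyclically. Thus
$$K\otimes D\cong K^{\mathbb F_p}\otimes_kkA',$$
with $\mathbb F_p$ acting by translation on the first factor and trivially on the second.

The group $\mathbb F_p^X\rtimes G$ now acts on $D^{\otimes X}$. By Shapiro's lemma,
$$H^1(G,\mathbb F_p^X)\cong\bigoplus_{x\in G\backslash X}\operatorname{Hom}(G_x,\mathbb F_p).$$
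If $p$ divides $|G|$, this is non-zero by hypothesis, and we choose a cocycle $\gamma$ with non-zero class. Otherwise we put $\gamma=0$. Let $G$ act on $D^{\otimes X}$ through the homomorphism $g\mapsto(\gamma(g),g)$.

Then $D^{\otimes X}\#G$ is a deformation of $k[A\wr_XG]$. Let $\Omega=\mathbb F_p^X$ carry the resulting affine action of $G$. By Lemma A the generic fiber is
$$K^\Omega\#(A'\wr_XG)\cong\prod_\omega M_{[G:G_\omega]}\big(K[A'\wr_XG_\omega]\big).$$

Since $G_\omega$ fixes a point, $\gamma$ restricts to a coboundary on it. Restriction in mod $p$ cohomology to a subgroup of index prime to $p$ is injective. So if $p$ divides $|G|$, it divides every $[G:G_\omega]$. In either case $|G_\omega|_p\le|A'|$. Each $A'\wr_XG_\omega$ therefore has a solution by induction, and Lemma B completes the proof. ∎

If $G$ has a normal $p$-complement, the hypothesis holds when $X$ is a single point. So the direct product $G\times A$ has a solution.

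Another natural choice is $X=G$, with $G$ acting by conjugation. Gerstenhaber and Green [GGr] deduced from the Donald–Flanigan conjecture that every finite group of order divisible by $p$ has an element whose centralizer has a normal subgroup of index $p$. Fleischmann, Janiszczak and Lempken [FJL] then proved this statement, using the classification of finite simple groups. Applied to the subgroups of $G$, it supplies the hypothesis of Theorem 7. So this consequence of the conjecture gives back a stable form of it.

**Corollary.** *Let $G$ act on $X=G$ by conjugation, and let $A$ be an abelian $p$-group with $|A|\ge|G|_p$. Then $A\wr_XG$ has a solution over every algebraically closed field of characteristic $p$.* ∎

This corollary is the only result here which depends on the classification.

## 9. Restricted Lie algebras

In this section $k$ is algebraically closed. Let $\mathfrak g\ne0$ be a restricted Lie algebra with basis $x_1,\dots,x_n$, and let $U$ be its universal enveloping algebra. We use the following standard facts (cf. [Z], [FP]). The algebra $U$ is a domain. For $\chi\in\mathfrak g^*$ the elements
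$$\xi_i=x_i^p-x_i^{[p]}-\chi(x_i)^p$$
are central and generate a polynomial ring $Z_0$, over which $U$ is free of rank $p^n$.

The quotient $U_\chi=U/(\xi_1,\dots,\xi_n)$ is the reduced enveloping algebra. For $\chi=0$ it is the restricted enveloping algebra $u(\mathfrak g)$, which is the group algebra of an infinitesimal group scheme.

For reductive $\mathfrak g$, under the usual restrictions on $p$, varying $\chi$ already gives a separable deformation of $u(\mathfrak g)$ [FP]. This does not work in general. If $\mathfrak g$ has a central element $z\ne0$ with $z^{[p]}=0$, then $z-\chi(z)$ is a non-zero central nilpotent in every $U_\chi$. We shall perturb the $\xi_i$ by general elements of the whole center of $U$, and argue as in Bertini's theorem.

The center $Z$ of $U$ is a domain, finite over $Z_0$. The algebra $U\otimes_Z\operatorname{Frac}Z$ is a central division algebra over $\operatorname{Frac}Z$. Denote its dimension by $d^2$.

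**Theorem 8.** *For every finite dimensional restricted Lie algebra $\mathfrak g$, the algebra $u(\mathfrak g)$, and more generally every $U_\chi$, has a separable deformation. Over the algebraic closure of $K$ its generic fiber is a product of $d\times d$ matrix algebras.*

*Proof.* Let $Y=\operatorname{Spec}Z$, an irreducible variety of dimension $n$. There is a dense open subset $Y^\circ$ which is smooth and over which $U$ is Azumaya of degree $d$. Choose algebra generators $z_1,\dots,z_N$ of $Z$, with $z_i=\xi_i$ for $i\le n$.

Let $L$ be the affine space of matrices $a=(a_{ij})$, with $1\le i\le n$ and $0\le j\le N$. Put
$$\ell_i(a)=a_{i0}+\sum_{j\ge1}a_{ij}z_j.$$
The subscheme $I\subset Y\times L$ defined by $\ell_1=\dots=\ell_n=0$ is isomorphic to $Y\times\mathbb A^{nN}$, since one can solve for the $a_{i0}$. So $I$ is irreducible, of the same dimension as $L$.

Let $I^\circ$ be the open set of pairs $(y,a)\in I$ such that $y\in Y^\circ$ and the differentials of the $\ell_i(a)$ form a basis of the cotangent space of $Y$ at $y$. It is not empty, because the differentials of the $z_j$ span that space. By the Jacobian criterion, $I^\circ\to L$ is étale. Since $\dim(I\setminus I^\circ)<\dim L$, there is a dense open set $L^\circ\subset L$ whose inverse image lies in $I^\circ$.

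Let $a^0\in L$ be the matrix with $a^0_{ii}=1$ and all other entries zero, so that $\ell_i(a^0)=\xi_i$. Choose $a^1\in L^\circ(k)$, and set
$$a(t)=(1-t)a^0+ta^1,\qquad\eta_i=\ell_i(a(t))\in Z[t].$$
The line $a(t)$ meets $L^\circ$, so its generic point lies there, and $a(t)$ is a $K$-point of $L^\circ$. Therefore $(K\otimes_kZ)/(\eta_1,\dots,\eta_n)$ is an étale $K$-algebra, and
$$\Gamma=(K\otimes_kU)/(\eta_1,\dots,\eta_n)$$
is Azumaya of degree $d$ over it. In particular $\Gamma$ is separable.

Now put $\Lambda_t=U[[t]]/(\eta_1,\dots,\eta_n)$. Then $\Lambda_t/t\Lambda_t=U_\chi$. We check that $\Lambda_t$ is $R$-free of finite rank. The Koszul complex of the $\eta_i$ on $U[[t]]$ has no $t$-torsion. Modulo $t$ it is the Koszul complex of the $\xi_i$ on $U$, which has no homology in positive degrees because $U$ is free over $Z_0$. The long exact homology sequence shows that multiplication by $t$ is injective on $\Lambda_t$. Also, $\Lambda_t$ is a finite module over the noetherian ring $Z_0[[t]]$, so it is $t$-adically complete and separated. Lifts of a basis of $U_\chi$ therefore form an $R$-basis of $\Lambda_t$.

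By Nakayama's lemma the natural map $(R\otimes_kU)/(\eta_1,\dots,\eta_n)\to\Lambda_t$ is onto. So the generic fiber of $\Lambda_t$ is a quotient of $\Gamma$, which proves both assertions. ∎

For a finite $p$-group $P$, Quillen [Q] proved that the graded algebra associated with the radical filtration of $kP$ is a restricted enveloping algebra. This gives the following.

**Corollary.** *For every finite $p$-group $P$, the associated graded algebra $\operatorname{gr}kP$ has a separable deformation.* ∎

The question with which [GGS] ends, that of characterizing the groups which have a solution, is not answered here. Theorem 3 shows that no answer can be given by excluding subgroups, quotients or sections, since every finite group is a retract of a group with a solution. For a $p$-group $P$, Theorem 1 makes the question quantitative. There is a least integer $s$ such that $P\times C_p^s$ has a solution, and $s\le\log_p|P|$. It remains to determine this integer.
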